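\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hm}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cXe}{\mathcal X_\varepsilon}
\newcommand{\cEe}{\mathcal E_\varepsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
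\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[A metric proof of stochastic homogenization]{A metric proof of stochastic homogenization for dynamical discrete optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gladbach and Kopfer proved that the dynamical transport action on a stationary random graph in $\R^n$ $\Gamma$-converges to a homogenized Benamou--Brenier action. We give a short proof of their theorem. It rests on a distance between vertices, the least cost of a unit flow, which converges to a norm. The homogenized energy density is the square of this norm. The lower bound follows from the triangle inequality and a partition of unity, and the upper bound from a construction for one particle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Benamou--Brenier formula \cite{BB} expresses the squared Kantorovich distance $W_2^2$ as the least kinetic action of a solution to the continuity equation. Maas \cite{Maas} and Mielke \cite{Mielke} carried this action over to graphs, where it turns reversible Markov chains into gradient flows of the entropy. Its behavior on large scales depends on the graph and is known in several cases.

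On the lattice with nearest-neighbor edges, Gigli and Maas \cite{GM} recover $W_2$.

For finite-volume meshes, Gladbach, Kopfer, and Maas \cite{GKM} find that this requires an isotropy condition. With Portinale \cite{GKMP}, they identify the limit for periodic graphs.

For random point clouds with diverging degrees, Garc\'ia Trillos \cite{GT} again obtains $W_2$.

For stationary random graphs of bounded degree, Gladbach and Kopfer \cite{GK} prove $\Gamma$-convergence to an anisotropic action. This is the theorem that we prove again here.

The proof in \cite{GK}, the only one we know, follows the variational approach to stochastic homogenization of Dal Maso and Modica \cite{DM}. It builds on the work of Gladbach, Maas, and Portinale \cite{GMP} on minimum-cost flows. The energy density comes from a cell problem on large boxes. For the lower bound, one blows up to a tangent measure on a thin box, and then corrects boundary values, divergence, and mass to reach a competitor for the cell problem. For the upper bound, one glues cell minimizers along a space-time grid, stores mass in depots at the interfaces, and alternates between flow and maintenance phases.

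We work with pairs of points in place of boxes. Minimizing the kinetic energy over the mass gives a norm on flows, and the least norm of a unit flow between two vertices is a distance. Both bounds follow from the convergence of this distance to a norm on $\R^n$. There is no blow-up, no compactness argument, and no gluing of cells. The cell problem plays no part in either bound, and we return to it only to check that the limit is the one in \cite{GK}. Several ingredients have a history.

First, homogenizing a distance before anything else is the method of first-passage percolation \cite{ADH} and of the metric approach to Hamilton--Jacobi equations \cite{DS,AS}. The way we move the base point in Proposition \ref{prop: shape} is standard in that theory, see \cite{KRV,AS}. For continuous periodic media, Gao and Yip \cite{GY} obtain the limit of the transport distance from that of the point-to-point cost.

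Second, the comparison with two distant points in Lemma \ref{lem: static} is the idea behind Busemann functions, as used in first-passage percolation by Hoffman \cite{Hoffman} and by Damron and Hanson \cite{DH}.

Third, mollifying in time and adding a little mass to carry an error flow are devices from \cite{GKMP,GK}. The uniform flows in the cell formula were introduced in \cite{GMP}.

We take definitions from \cite{GK,GMP}, but no results. Besides textbook analysis, we use the ergodic theorems of Kingman and Wiener, the decomposition of a finite flow into paths, and the superposition principle. Each is stated where it is needed.

\subsection{Main result}

Let $(\cX_\omega,\cE_\omega)$ be a random graph in $\R^n$ whose edges carry weights $\sigma_\omega\in[\lambda,\Lambda]$, with $0<\lambda<\Lambda$, and mean functions $\theta^\omega$. It is \emph{stationary} if the joint law of these data is invariant under translations by $\Z^n$. On the graph scaled by $\eps$, a curve of probability measures $m_t$ driven by flows $J_t$ has the action
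\[
\calA_{\omega,\eps}(m,J)=\int_0^T\sum_{(x,y)\in\eps\cE_\omega}\sigma_\omega(x,y)\frac{|x-y|^2J_t(x,y)^2}{\theta^\omega_{xy}(m_t(x),m_t(y))}\,dt .
\]
The homogenized action is
\[
A_\omega(\rho,j)=\int_{(0,T)\times\R^n}f_\omega\Big(\frac{dj}{d\rho}\Big)\,d\rho,
\]
with $f_\omega$ given by the cell formula \eqref{eq: cell}. Both actions are infinite unless the continuity equation holds. Section \ref{sec: prelim} contains the precise definitions, including the embedding $\iota$ of flows into vector measures. The symbol $\weakstar$ denotes narrow convergence, tested against $C_b((0,T)\times\R^n)$.

\begin{theorem}[{\cite[Theorem 1.1]{GK}}]\label{thm: main}
Let $(\cX_\omega,\cE_\omega,\sigma_\omega,\theta^\omega)$ be stationary and satisfy Assumption \ref{ass: graph} almost surely. Then for almost every $\omega$ the following hold.
\begin{enumerate}
\item Lower bound: If $m^\eps\weakstar\rho$ and $\iota J^\eps\weakstar j$, then
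\[
\liminf_{\eps\to0}\calA_{\omega,\eps}(m^\eps,J^\eps)\ge A_\omega(\rho,j).
\]
\item Upper bound: Every curve $(\rho,j)$ admits $m^\eps\weakstar\rho$ and $\iota J^\eps\weakstar j$ with
\[
\limsup_{\eps\to0}\calA_{\omega,\eps}(m^\eps,J^\eps)\le A_\omega(\rho,j)
\quad\text{and}\quad
\sup_{t\in[0,T]}W_2(m^\eps_t,\rho_t)\to0 .
\]
\end{enumerate}
\end{theorem}

We assume neither ergodicity nor moments of $\rho$, and the constants in Assumption \ref{ass: graph} may depend on $\omega$. The proof also gives a second description of $f_\omega$, in terms of the flow distance $d_\eps$ of Definition \ref{defi: d}.

\begin{prop}\label{prop: cell}
Under the hypotheses of Theorem \ref{thm: main}, almost surely $d_\eps(x,y)-\mu_\omega(y-x)\to0$ uniformly on bounded sets, where $\mu_\omega$ is a norm on $\R^n$. On the same event, the limit in \eqref{eq: cell} exists for all $v$, all orthotopes, and all choices of uniform representatives, and
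\[
f_\omega(v)=\mu_\omega(v)^2 .
\]
\end{prop}

We prove Proposition \ref{prop: cell} in Section \ref{sec: cell} and Theorem \ref{thm: main} in Section \ref{sec: proof}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Assumption on the graph geometry}

We drop $\omega$ from the notation. The vertex set $\cX\subset\R^n$ is countable. The edge set $\cE\subset\cX\times\cX$ is symmetric and has no loops, so each edge occurs with both orientations.

\begin{assumption}\label{ass: graph}
There are constants $R,D<\infty$ such that:
\begin{enumerate}
\item\label{path} Any $x,y\in\cX$ are joined by a path of Euclidean length at most $R(|x-y|+1)$.
\item\label{ball} Every ball of radius $R$ contains a vertex.
\item No edge is longer than $R$.
\item No vertex has more than $D$ neighbors.
\end{enumerate}
\end{assumption}

We work on $(\cXe,\cEe)=(\eps\cX,\eps\cE)$, with the weights and means carried along. Fix $\phi\colon\Z^n\to\cX$ with $|\phi(z)-z|\le R$, and round points of $\R^n$ to vertices by
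\[
\pi x=\eps\phi(\lfloor x/\eps\rfloor),\qquad |\pi x-x|\le C\eps .
\]
The map $\pi$ takes finitely many values on each bounded set. Constants $c,C>0$ may depend on $n,R,D,\lambda,\Lambda,T$ and on the data of the statement being proved. They never depend on $\eps$ or on the accuracy parameter $\eta\in(0,1)$. We write $C_\eta$ when dependence on $\eta$ is allowed.

A \emph{flow} is a skew-symmetric function $J\colon\cEe\to\R$ that is absolutely summable over the edges in each bounded set. We put
\[
\dive J(x)=\sum_{y\sim x}J(x,y),\qquad |J|_1=\frac12\sum_{(x,y)\in\cEe}|x-y|\,|J(x,y)| .
\]
For each $x,y\in\cXe$, fix a path from $x$ to $y$ of length at most $R(|x-y|+\eps)$, and let $P_{xy}$ be the unit flow along it. Then
\begin{equation}\label{eq: P}
\dive P_{xy}=\delta_x-\delta_y,\qquad |P_{xy}|_1\le R(|x-y|+\eps).
\end{equation}

\begin{rem}
Summability is automatic if bounded sets contain finitely many vertices. Otherwise it is implicit in \cite{GK}, where it is needed to sum by parts when flows are embedded into $\R^n$. Without it, mass could leave the graph along an infinite path of finite length.
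\end{rem}

\subsection{Action functional}

The mean functions $\theta_{xy}\colon[0,\infty)^2\to[0,\infty)$ are continuous, concave, positively $1$-homogeneous, and nondecreasing in each variable. They satisfy $\theta_{xy}(1,1)=1$ and $\theta_{xy}(r,s)=\theta_{yx}(s,r)$. In particular
\[
\min\{r,s\}\le\theta_{xy}(r,s)\le r+s .
\]
For a finite measure $m\ge0$ on $\cXe$ and a flow $J$, the energy is
\[
F(m,J)=\sum_{(x,y)\in\cEe}\sigma(x,y)\frac{|x-y|^2J(x,y)^2}{\theta_{xy}(m(x),m(y))}.
\]
Here and below, $0/0=0$ and $a/0=\infty$ for $a>0$. In the localized energy $F(m,J,Q)$, each term is multiplied by the fraction of the segment $[x,y]$ that lies in $Q$.

\begin{defi}
Let $m\in W^{1,1}((0,T);\calP(\cXe))$, and let $J$ be a curve of flows whose absolute sums over bounded sets are integrable in time. If
\begin{equation}\label{eq: CE}
\partial_tm_t+\dive J_t=0,
\end{equation}
we set $\calA_\eps(m,J)=\int_0^TF(m_t,J_t)\,dt$. For all other Borel curves, $\calA_\eps(m,J)=\infty$.
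\end{defi}

\subsection{Continuous embedding and homogenized action}

A flow defines the vector measure
\[
\iota J=\frac12\sum_{(x,y)\in\cEe}J(x,y)\frac{y-x}{|y-x|}\,\Hm^1|_{[x,y]},
\]
whose total variation is at most $|J|_1$. If $u\in C^1(\R^n)$, and $u$ or $J$ has bounded support, summation by parts gives
\begin{equation}\label{eq: parts}
\sum_xu(x)\dive J(x)=-\int\nabla u\cdot d\iota J .
\end{equation}
Hence \eqref{eq: CE} implies $\partial_tm+\dive\iota J=0$ in distributions. Taking $u$ affine, we see that flows of bounded support satisfy
\begin{equation}\label{eq: moment}
\sum_x\dive J(x)=0,\qquad \iota J(\R^n)=-\sum_xx\,\dive J(x).
\end{equation}

A \emph{curve} $(\rho,j)$ consists of $\rho=dt\otimes\rho_t$, with $(\rho_t)_{t\in[0,T]}$ a Borel family in $\calP(\R^n)$, and a finite $\R^n$-valued measure $j$ on $(0,T)\times\R^n$. It has \emph{finite action} if $\partial_t\rho+\dive j=0$ in distributions, $j\ll\rho$, and $dj/d\rho\in L^2(\rho)$. In that case we use the narrowly continuous representative of $\rho_t$, see \cite[Lemma 8.1.2]{AGS}, and set $A(\rho,j)=\int f(dj/d\rho)\,d\rho$. Otherwise $A(\rho,j)=\infty$.

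\subsection{Cell formula}

For each ordered pair of neighbors $z,z'\in\eps\Z^n$, choose a path from $\pi z$ to $\pi z'$ of length at most $2R(R+1)\eps$. Let $\Phi_{z,i}$ be half the difference of the unit flows along the paths for $(z,z+\eps e_i)$ and $(z+\eps e_i,z)$. It is supported in $B(z,C\eps)$, and
\[
\dive\Phi_{z,i}=\delta_{\pi z}-\delta_{\pi(z+\eps e_i)},\qquad |\Phi_{z,i}|_1\le C\eps .
\]
The \emph{uniform representative} of $v\in\R^n$ is the divergence-free flow
\[
\calJ^\eps_v=\eps^{n-1}\sum_{z\in\eps\Z^n}\sum_{i=1}^nv_i\Phi_{z,i}.
\]
For an orthotope $Q$ of volume $|Q|>0$, the cell formula of \cite{GK} is
\begin{equation}\label{eq: cell}
f(v)=\lim_{\eps\to0}\ \inf_{(m,J)}\frac{F(m,J,Q)}{|Q|}.
\end{equation}
The competitors are the pairs with $m(\cXe)=|Q|$, $\dive J=0$, and $J=\calJ_v^\eps$ on all edges with $\dist([x,y],\R^n\setminus Q)\le R\eps$.

\subsection{A-priori bounds}

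We minimize out the mass and define
\[
\|J\|=\inf_{m\in\calP(\cXe)}F(m,J)^{1/2}.
\]
Since $F(am,bJ)=b^2F(m,J)/a$ for $a>0$, we have
\begin{equation}\label{eq: scale}
\inf_{m(\cXe)=a}F(m,J)=\frac{\|J\|^2}{a}.
\end{equation}

\begin{lemma}\label{lem: F}
The energy is nonincreasing in $m$ and nondecreasing in each $|J(x,y)|$. Moreover:
\begin{enumerate}
\item\label{sub} $F(\int m_s,\int J_s)\le\int F(m_s,J_s)$ for integrals against any positive measure in $s$, and in particular for sums.
\item\label{res} Let $G\ge0$ be a symmetric function on $\cEe$ and $r(x)=\sum_{y\sim x}|x-y|G(x,y)$. Then $F(r,J)\le\Lambda r(\cXe)$ whenever $|J|\le G$.
\item\label{norm} $\|\cdot\|$ is a norm on the flows with $|J|_1<\infty$, and $c|J|_1\le\|J\|\le2\sqrt\Lambda\,|J|_1$ for all flows.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity is clear. On each edge, the Cauchy--Schwarz inequality and the concavity and homogeneity of $\theta$ give
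\[
\Big(\int J_s(x,y)\Big)^2\le\int\frac{J_s(x,y)^2}{\theta_{xy}(m_s(x),m_s(y))}\ \cdot\ \theta_{xy}\Big(\int m_s(x),\int m_s(y)\Big),
\]
which is \eqref{sub}. For \eqref{res}, use $\theta_{xy}(r(x),r(y))\ge|x-y|G(x,y)$.

Taking $G=|J|$ and using \eqref{eq: scale} gives the upper bound in \eqref{norm}. The lower bound follows from
\[
(2|J|_1)^2\le\frac{F(m,J)}\lambda\sum_{(x,y)\in\cEe}\big(m(x)+m(y)\big)\le\frac{2D}\lambda F(m,J),\qquad m\in\calP(\cXe).
\]
Finally, let $a>\|J\|$ and $a'>\|J'\|$. Choose $m,m'$ of masses $a,a'$ with $F(m,J)\le a$ and $F(m',J')\le a'$. Then $\|J+J'\|^2\le(a+a')F(m+m',J+J')\le(a+a')^2$ by \eqref{eq: scale} and \eqref{sub}.
\end{proof}

\subsection{The flow distance}

\begin{defi}\label{defi: d}
For $x,y\in\cXe$ let
\[
d_\eps(x,y)=\inf\{\|J\|:\ J\text{ finitely supported},\ \dive J=\delta_x-\delta_y\}.
\]
\end{defi}

By Lemma \ref{lem: F}, \eqref{eq: P}, and \eqref{eq: moment}, $d_\eps$ is a metric with
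\begin{equation}\label{eq: d}
c|x-y|\le d_\eps(x,y)\le2\sqrt\Lambda R\,(|x-y|+\eps),\qquad d_\eps(x,y)=\eps\,d_1(x/\eps,y/\eps).
\end{equation}

\begin{rem}
Single paths would give the wrong distance. On $\Z^2$ with $\sigma=1$ and the arithmetic mean, the unit flow along a simple path from $0$ to $(k,k)$ has $\|J\|^2\ge8k^2$. The uniform flow with uniform mass shows that $f(k,k)\le4k^2$.
\end{rem}

Good flows may therefore have to spread out, but they need not go far.

\begin{lemma}\label{lem: link}
Let $\eta\in(0,1)$ and $x,y\in\cXe$. There are $m\in\calP(\cXe)$ and a flow $J$, both finitely supported in $B(x,C_\eta(|x-y|+\eps))$, such that
\[
\dive J=\delta_x-\delta_y,\qquad F(m,J)\le(1+\eta)\,d_\eps(x,y)^2 .
\]
\end{lemma}

We call such a pair a \emph{link} from $x$ to $y$.

\begin{proof}
If $x=y$, take $(\delta_x,0)$. Otherwise let $d=d_\eps(x,y)$ and $\kappa\in(0,1)$. Take $m\in\calP(\cXe)$ and a finitely supported unit flow $J$ from $x$ to $y$ with $F(m,J)\le(1+\kappa)d^2$. By flow decomposition \cite{FF}, $J$ is a convex combination of unit flows along paths from $x$ to $y$ plus a nonnegative combination of cycles, with no cancellation on any edge. The mean length of the paths is thus at most $|J|_1\le Cd$. Hence those longer than $Cd/\kappa$ have total weight at most $\kappa$.

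Discard these paths and the cycles, and divide by the remaining weight. Move to $x$ all mass that is not on a remaining path. By monotonicity the new energy is at most $(1+\kappa)(1-\kappa)^{-2}d^2$. Now choose $\kappa$ small in terms of $\eta$, and use \eqref{eq: d}.
\end{proof}

\subsection{Random graphs and ergodic theorem}

We use two classical facts.

\emph{Kingman's theorem} \cite{Kingman}. Let $(Y_{k,l})_{0\le k<l}$ be nonnegative and integrable, with $Y_{k,m}\le Y_{k,l}+Y_{l,m}$ and with joint law invariant under $(k,l)\mapsto(k+1,l+1)$. Then $Y_{0,k}/k$ converges almost surely.

\emph{Wiener's theorem} \cite[Chapter 6]{Krengel}. The averages of a bounded stationary field $(Y_a)_{a\in\Z^n}$ over $[-L,L]^n$ converge almost surely as $L\to\infty$.

\begin{prop}\label{prop: shape}
Under the hypotheses of Theorem \ref{thm: main}, there is almost surely a norm $\mu$ on $\R^n$ such that for every ball $B$
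\begin{equation}\label{eq: shape}
\sup_{x,y\in\cXe\cap B}|d_\eps(x,y)-\mu(y-x)|\to0\qquad\text{as }\eps\to0 .
\end{equation}
\end{prop}

\begin{proof}
The event that Assumption \ref{ass: graph} \eqref{path}, \eqref{ball} hold with a given integer $R$ is translation invariant. Conditioning on it, we may take $R$ deterministic. For $a,b\in\Z^n$ set
\[
X(a,b)=\sup\{d_1(x,y):\ x\in\cX\cap B(a,R),\ y\in\cX\cap B(b,R)\}.
\]
These are random variables, since finitely supported rational $m$ and $J$ suffice to compute $d_1$. Their joint law is translation invariant, and $X(a,c)\le X(a,b)+X(b,c)$. By \eqref{eq: d}, $X(a,b)\le C(|a-b|+1)$ and
\begin{equation}\label{eq: lip}
|X(a,b)-d_1(x,y)|\le C(|x-a|+|y-b|+1)\qquad\text{for all }x,y\in\cX,
\end{equation}
with deterministic $C$.

Fix $z\in\Z^n$. By Kingman's theorem, $X(a,a+kz)/k$ converges almost surely for each $a$. By \eqref{eq: lip}, the limit $\mu(z)$ does not depend on $a$. Given a rational $\eta>0$, call $a$ \emph{$N$-bad} if
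\[
|X(a,a+kz)-k\mu(z)|>\eta k\quad\text{for some }k\ge N .
\]
By Wiener's theorem, the proportion of $N$-bad points in $[-L,L]^n$ has an almost sure limit $\beta_N$. It is nonincreasing in $N$, and $\mathbb E\beta_N=\mathbb P(0\text{ is $N$-bad})\to0$. So $\beta_N\to0$ almost surely. Fix a realization for which this holds for all $z$ and $\eta$.

Let $x\in\R^n$ and $r,t>0$. As $\eps\to0$, the ball $B(x/\eps,r/\eps)$ fills a fixed positive fraction of $[-L,L]^n$, where $L=(|x|+r)/\eps$. Thus there is an $N$ such that, for all small $\eps$, this ball contains a lattice point that is not $N$-bad. Using this point and $k=\lfloor t/\eps\rfloor$ in \eqref{eq: lip}, we find
\[
\limsup_{\eps\to0}|d_\eps(\pi x,\pi(x+tz))-t\mu(z)|\le\eta t+Cr .
\]
Since $\eta$ and $r$ are arbitrary, the left side is zero.

The functions $(x,y)\mapsto d_\eps(\pi x,\pi y)$ are $C$-Lipschitz up to an additive error $C\eps$, and they converge on the dense set of pairs $(x,x+tz)$. Hence they converge locally uniformly. By the formula $t\mu(z)$, the limit is a positively homogeneous function $\mu(y-x)$ of the difference. It inherits symmetry, the triangle inequality, and the bound $\mu\ge c|\cdot|$ from $d_\eps$.
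\end{proof}

From now on we fix a graph that satisfies Assumption \ref{ass: graph} and \eqref{eq: shape}. Given a bounded set $B$, we can then choose an \emph{intermediate scale} $h=h(\eps)\to0$ so slowly that
\begin{equation}\label{eq: meso}
\eps+\sup_{x,y\in B}|d_\eps(\pi x,\pi y)-\mu(y-x)|=o(h).
\end{equation}

\subsection{Flows with bounded divergence}

The next lemma passes from one source and one sink to arbitrary ones. It takes the place of the blow-up argument.

\begin{lemma}\label{lem: static}
Let $K^\eps$ be flows on $\cXe$ supported in a fixed ball. Suppose that $\sum_x|\dive K^\eps(x)|$ is bounded and $\iota K^\eps(\R^n)\to w$. Then
\[
\liminf_{\eps\to0}\|K^\eps\|\ge\mu(w).
\]
\end{lemma}

\begin{proof}
We may assume that $K^\eps$ is finitely supported. Indeed, deleting edges on which $|K^\eps|$ sums to at most $\eps$ preserves the hypotheses and does not increase the norm. Let $\nu_\pm$ be the positive and negative parts of $\dive K^\eps$. They have the same mass $M_\eps\le C$.

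Given vertices $a,b$, add to $K^\eps$ a flow of strength $\nu_+(x)$ from $a$ to $x$ and one of strength $\nu_-(x)$ from $x$ to $b$, for every $x$. The result has divergence $M_\eps(\delta_a-\delta_b)$. The triangle inequality therefore gives
\begin{equation}\label{eq: busemann}
M_\eps d_\eps(a,b)\le\|K^\eps\|+\sum_x\nu_+(x)d_\eps(a,x)+\sum_x\nu_-(x)d_\eps(x,b).
\end{equation}

Let $v$ be a point where $\mu$ is differentiable, and put $p=\nabla\mu(v)$. Given $\eta$, homogeneity lets us fix $L$ so large that
\[
\mu(Lv\pm x)\le\mu(Lv)\pm p\cdot x+\eta
\]
for all $x$ in the ball containing the supports. Take $a=\pi(-Lv)$ and $b=\pi(Lv)$. By \eqref{eq: shape}, uniformly for vertices $x$ in that ball,
\begin{gather*}
d_\eps(a,b)=2\mu(Lv)+o(1),\\
d_\eps(a,x)=\mu(Lv+x)+o(1),\qquad d_\eps(x,b)=\mu(Lv-x)+o(1).
\end{gather*}
The terms $\mu(Lv)$ cancel in \eqref{eq: busemann}. With \eqref{eq: moment}, what remains is
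\[
\|K^\eps\|\ge-p\cdot\sum_xx\,\dive K^\eps(x)-C\eta-o(1)=p\cdot w-C\eta-o(1).
\]
Thus $\liminf\|K^\eps\|\ge p\cdot w$. Since $p\cdot v=\mu(v)$ and $|p|\le C$, we have $p\cdot w\ge\mu(v)-C|v-w|$. Points of differentiability of a norm are dense, so we may let $v\to w$.
\end{proof}

\section{Proof of Proposition \ref{prop: cell}}\label{sec: cell}

In view of Proposition \ref{prop: shape}, it remains to evaluate \eqref{eq: cell}. Let $J^-$ and $J^+$ be the restrictions of $J$ to the edges contained in $Q$ and to the edges meeting $Q$. By \eqref{eq: scale},
\begin{equation}\label{eq: sandwich}
\frac{\|J^-\|^2}{|Q|^2}\le\inf_{m(\cXe)=|Q|}\frac{F(m,J,Q)}{|Q|}\le\frac{\|J^+\|^2}{|Q|^2}.
\end{equation}
The letter $z$ ranges over $\eps\Z^n$.

\emph{Step 1: Lower bound.} For each $\eps$ let $J$ be any competitor, and set
\[
K=J-\calJ^\eps_v+\eps^{n-1}\sum_{z\in Q}\sum_iv_i\Phi_{z,i}.
\]
The flow $J-\calJ_v^\eps$ is divergence-free and lives on edges contained in $Q$. So $K-J^-$ involves only those $\Phi_{z,i}$ with $z$ within $C\eps$ of $\partial Q$, and $|K-J^-|_1\le C\eps$. Moreover
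\[
\dive K=\eps^{n-1}\sum_iv_i\sum_{z\in Q}\big(\delta_{\pi z}-\delta_{\pi(z+\eps e_i)}\big).
\]
The inner sum splits into $O(\eps^{1-n})$ lattice lines in direction $e_i$. On a line with $k$ points in $Q$, it telescopes to $\delta_a-\delta_b$ with $b-a=k\eps e_i+O(\eps)$. Hence $\sum_x|\dive K(x)|\le C$, and $\iota K(\R^n)\to|Q|v$ by \eqref{eq: moment}. Lemma \ref{lem: static} gives $\liminf\|J^-\|\ge|Q|\mu(v)$.

\emph{Step 2: Upper bound.} Fix $\eta$, and let $h$ be an intermediate scale for a neighborhood of $\overline Q$. Choose $w\in\eps\Z^n$ with $|w-hv|\le C\eps$. Fix a shortest lattice path from $0$ to $w$, and let $S_z$ be the sum of the flows $\pm\Phi$ along its translate by $z$. Then $S_z$ is a unit flow from $\pi z$ to $\pi(z+w)$, supported in $B(z,Ch)$, and
\[
|S_z|_1\le Ch,\qquad \eps^n\sum_zS_z=\calJ^\eps_w .
\]
Let $J_z$ be the flow of a link with the same endpoints. Let $Z$ be the set of $z\in Q$ with $\dist(z,\partial Q)>C_\eta h$. If $C_\eta$ is large enough, then
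\[
J=\calJ_v^\eps+\frac{\eps^n}h\sum_{z\in Z}(J_z-S_z)
=\frac{\eps^n}h\sum_{z\in Z}J_z+\frac{\eps^n}h\sum_{z\notin Z}S_z+\calJ^\eps_{v-w/h}
\]
is a competitor, as the first expression shows. In the second expression, restrict to the edges meeting $Q$. The middle term then has norm at most $C_\eta h$, since only those $z$ within $C_\eta h$ of $\partial Q$ contribute. The last term has norm at most $C\eps/h$. By \eqref{eq: meso}, $\|J_z\|\le(1+\eta)h\mu(v)+o(h)$ uniformly in $z\in Z$. Therefore
\[
\limsup_{\eps\to0}\|J^+\|\le(1+\eta)|Q|\mu(v).
\]
Since $\eta$ is arbitrary, the two steps and \eqref{eq: sandwich} give $f(v)=\mu(v)^2$. \qed

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

\subsection{Proof of the lower bound}

Let $\ell=\liminf\calA_\eps(m^\eps,J^\eps)$. We may assume that $\ell<\infty$ and, along a subsequence, that the actions are finite and converge to $\ell$. The continuity equation passes to the limit by \eqref{eq: parts}. By Lemma \ref{lem: F} \eqref{norm}, $\int_0^T|J^\eps_t|_1\,dt\le C$.

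\emph{Step 1: One test function.} For $0\le\varphi\in C_c^\infty((0,T)\times\R^n)$, put $\varphi_t(x,y)=\min\{\varphi(t,x),\varphi(t,y)\}$ and
\[
M^\eps(x)=\int_0^T\varphi(t,x)m^\eps_t(x)\,dt,\qquad
K^\eps(x,y)=\int_0^T\varphi_t(x,y)J^\eps_t(x,y)\,dt .
\]
By \eqref{eq: CE},
\[
\dive K^\eps(x)=\int_0^T\Big(\partial_t\varphi(t,x)\,m_t^\eps(x)+\sum_{y\sim x}\big(\varphi_t(x,y)-\varphi(t,x)\big)J_t^\eps(x,y)\Big)\,dt .
\]
Consequently
\[
\sum_x|\dive K^\eps(x)|\le T\|\partial_t\varphi\|_\infty+2\|\nabla\varphi\|_\infty\int_0^T|J_t^\eps|_1\,dt\le C .
\]
Also $M^\eps(\cXe)\to\int\varphi\,d\rho$. Since edges have length $O(\eps)$, we have $\iota K^\eps(\R^n)=\int\varphi\,d\iota J^\eps+O(\eps)\to\int\varphi\,dj$. Lemma \ref{lem: static} and \eqref{eq: scale} yield
\begin{equation}\label{eq: one}
\liminf_{\eps\to0}F(M^\eps,K^\eps)\ge\frac{f(\int\varphi\,dj)}{\int\varphi\,d\rho}.
\end{equation}

\emph{Step 2: Partition of unity.} By monotonicity and homogeneity,
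\[
\theta_{xy}\big(\varphi(t,x)m_t^\eps(x),\varphi(t,y)m_t^\eps(y)\big)\ge\varphi_t(x,y)\,\theta_{xy}\big(m_t^\eps(x),m_t^\eps(y)\big).
\]
So Lemma \ref{lem: F} \eqref{sub} gives
\[
F(M^\eps,K^\eps)\le\int_0^T\sum_{(x,y)\in\cEe}\varphi_t(x,y)\,\sigma(x,y)\frac{|x-y|^2J_t^\eps(x,y)^2}{\theta_{xy}(m_t^\eps(x),m_t^\eps(y))}\,dt .
\]
Take finitely many test functions $\varphi^i\ge0$ with $\sum_i\varphi^i\le1$. Then $\sum_i\varphi^i_t(x,y)\le1$, so the right sides add up to at most $\calA_\eps(m^\eps,J^\eps)$. By \eqref{eq: one},
\[
\sum_i\frac{f(\int\varphi^i\,dj)}{\int\varphi^i\,d\rho}\le\ell .
\]

\emph{Step 3: Conclusion.} Let $B_1,\dots,B_N$ be disjoint Borel subsets of $(0,T)\times\R^n$. By inner regularity, their indicator functions are limits in $L^1(\rho+|j|)$ of families as in Step 2. Since $(w,a)\mapsto f(w)/a$ is lower semicontinuous,
\[
\sum_i\frac{f(j(B_i))}{\rho(B_i)}\le\ell .
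\]
In particular $\rho(B)=0$ forces $j(B)=0$, so $j=v\rho$ for some Borel field $v$. Partition $[-L,L)^n$ into small cubes, and let the $B_i$ be their preimages under $v$. As the mesh tends to zero, the sum converges to the integral of $f(v)$ over $\{v\in[-L,L)^n\}$, by uniform continuity. Letting $L\to\infty$ gives $\int f(v)\,d\rho\le\ell$. Since $f\ge c|\cdot|^2$, the curve has finite action, and $A(\rho,j)\le\ell$. \qed

\subsection{Proof of the upper bound}

Let $\|j\|_\BL$ be the supremum of $\int\xi\cdot dj$ over all $1$-Lipschitz fields $\xi$ on $(0,T)\times\R^n$ with $|\xi|\le1$. For $\gamma\in H^1((0,T);\R^n)$ write
\[
j^\gamma=dt\otimes\dot\gamma(t)\delta_{\gamma(t)},\qquad A(\gamma)=\int_0^Tf(\dot\gamma)\,dt .
\]
The main step is to follow one particle.

\begin{prop}\label{prop: particle}
Let $\gamma\in C_c^\infty(\R;\R^n)$ and $\eta\in(0,1)$. For all small $\eps$ there is a solution $(m,J)$ of \eqref{eq: CE} with $m_t\in\calP(\cXe)$, smooth in time and supported on a finite subgraph, such that
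\[
\calA_\eps(m,J)\le A(\gamma)+\eta,\qquad
\sup_{t\in[0,T]}W_2(m_t,\delta_{\gamma(t)})\le\eta,\qquad
\|\iota J-j^\gamma\|_\BL\le\eta .
\]
\end{prop}

\begin{proof}
It suffices to obtain errors $C\eta+o(1)$ as $\eps\to0$. Let $h$ be an intermediate scale for $\gamma(\R)$. Let $\psi$ be a smooth probability density supported in $(-\eta,\eta)$. All convolutions are in time.

\emph{Step 1: A moving link.} Put $x_s=\pi\gamma(s)$ for $s\in\R$. This Borel function takes finitely many values. Fix one link for each pair of values, and let $(\bar m_s,h\bar J_s)$ be the link from $x_s$ to $x_{s+h}$. It is supported in $B(\gamma(s),C_\eta h)$. By \eqref{eq: meso} and \eqref{eq: moment}, uniformly in $s$,
\begin{equation}\label{eq: moving}
F(\bar m_s,\bar J_s)\le(1+\eta)f(\dot\gamma(s))+o(1),\quad
\iota\bar J_s(\R^n)=\dot\gamma(s)+o(1),\quad |\bar J_s|_1\le C .
\end{equation}

\emph{Step 2: The continuity equation.} The flow $\bar J$ transports the measures
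\[
\nu_s=\frac1h\int_s^{s+h}\delta_{x_u}\,du,
\]
because $\partial_s\nu_s=(\delta_{x_{s+h}}-\delta_{x_s})/h=-\dive\bar J_s$. Both $\bar m_s$ and $\nu_s$ live in $B(\gamma(s),C_\eta h)$. So by \eqref{eq: P}, the flow $K_s=\sum_{x,y}\bar m_s(x)\nu_s(y)P_{xy}$ satisfies
\[
\dive K_s=\bar m_s-\nu_s,\qquad |K_s|_1\le C_\eta h .
\]
With $E=\psi'*K$ we obtain
\begin{equation}\label{eq: repaired}
\partial_t(\psi*\bar m)+\dive(\psi*\bar J-E)=\psi'*(\bar m-\nu-\dive K)=0 .
\end{equation}

\emph{Step 3: A mass at rest carries the error.} For $t\in[0,T]$, we have on each edge
\[
|E_t(x,y)|\le G(x,y):=\|\psi'\|_\infty\int_{-1}^{T+1}|K_s(x,y)|\,ds .
\]
Let $r$ be the measure built from $G$ in Lemma \ref{lem: F} \eqref{res}. It does not depend on $t$. For small $\eps$ it is supported within distance $1$ of $\gamma(\R)$, and
\[
r(\cXe)\le C_\eta h,\qquad F(r,E_t)\le C_\eta h,\qquad |E_t|_1\le C_\eta h .
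\]
Define
\[
m_t=\frac{(\psi*\bar m)_t+r}{1+r(\cXe)},\qquad J_t=\frac{(\psi*\bar J)_t-E_t}{1+r(\cXe)}.
\]
Then $m_t\in\calP(\cXe)$, and \eqref{eq: CE} holds by \eqref{eq: repaired}.

\emph{Step 4: Estimates.} By Lemma \ref{lem: F} \eqref{sub} and \eqref{eq: moving},
\[
F(m_t,J_t)\le\int\psi(t-s)F(\bar m_s,\bar J_s)\,ds+F(r,E_t)\le f(\dot\gamma(t))+C\eta+o(1).
\]
This bounds the action. The measure $(\psi*\bar m)_t$ lives within $C\eta+C_\eta h$ of $\gamma(t)$, and $r$ has vanishing mass and bounded support. This bounds $W_2$. Finally, let $\xi$ be a test field for $\|\cdot\|_\BL$. For $|s-t|\le\eta$, \eqref{eq: moving} and the bound on the support of $\bar J_s$ give
\[
\Big|\int\xi(t,\cdot)\cdot d\iota\bar J_s-\xi(t,\gamma(t))\cdot\dot\gamma(t)\Big|\le C\eta+o(1),
\]
uniformly in $\xi,s,t$. Integrate against $\psi(t-s)\,ds\,dt$. Since $E$ and the normalization contribute $o(1)$, this bounds $\|\iota J-j^\gamma\|_\BL$.
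\end{proof}

General curves are mixtures of particles, by the \emph{superposition principle} \cite[Theorem 8.2.1]{AGS}. It states that for a curve $(\rho,v\rho)$ of finite action there is a probability measure $\Pi$ on $H^1((0,T);\R^n)$ with two properties: $\rho_t$ is the law of $\gamma(t)$ for every $t$, and $\Pi$-almost every $\gamma$ solves $\dot\gamma(t)=v(t,\gamma(t))$ for almost every $t$. In particular
\[
j=\int j^\gamma\,d\Pi,\qquad A(\rho,j)=\int A(\gamma)\,d\Pi,\qquad\int\|\dot\gamma\|_{L^2}^2\,d\Pi<\infty .
\]

\begin{proof}[Proof of the upper bound]
Suppose first that $(\rho,j)$ has finite action.

\emph{Step 1: Superposition.} Fix $\eta$. By separability, $H^1$ is a disjoint union of Borel sets $S_1,S_2,\dots$, where $S_i$ lies within $H^1$-distance $\eta$ of some $\gamma_i\in C_c^\infty(\R;\R^n)$. Choose $N$ so that $S=\bigcup_{i>N}S_i$ satisfies $\int_S\|\dot\gamma\|_{L^2}^2\,d\Pi\le\eta^2$. For small $\eps$, let $(m^i,J^i)$ be given by Proposition \ref{prop: particle} for $\gamma_i$, $i\le N$. The particles in $S$ stay at rest:
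\[
m_t=\sum_{i\le N}\Pi(S_i)\,m^i_t+\int_S\delta_{\pi\gamma(0)}\,d\Pi,\qquad J_t=\sum_{i\le N}\Pi(S_i)\,J^i_t .
\]
This pair solves \eqref{eq: CE}. Since $A(\gamma)^{1/2}=\|\mu(\dot\gamma)\|_{L^2}$, every $\gamma\in S_i$ satisfies
\begin{gather*}
A(\gamma_i)^{1/2}\le A(\gamma)^{1/2}+C\eta,\qquad\|\gamma-\gamma_i\|_\infty\le C\eta,\\
\|j^\gamma-j^{\gamma_i}\|_\BL\le C\eta(1+\|\dot\gamma\|_{L^2}).
\end{gather*}
For $\gamma\in S$ we use instead
\[
\|\gamma-\pi\gamma(0)\|_\infty+\|j^\gamma\|_\BL\le C(\|\dot\gamma\|_{L^2}+\eps).
\]
Integrate against $\Pi$, using Lemma \ref{lem: F} \eqref{sub} and the joint convexity of $W_2^2$. For all small $\eps$ this gives
\[
\calA_\eps(m,J)\le A(\rho,j)+C\eta,\qquad\sup_tW_2(m_t,\rho_t)+\|\iota J-j\|_\BL\le C\eta .
\]
Letting $\eta=\eta(\eps)\to0$ slowly, we obtain pairs $(m^\eps,J^\eps)$ for which all three errors vanish in the limit.

\emph{Step 2: Narrow convergence.} The convergence in $W_2$ implies $m^\eps\weakstar\rho$. The total variations of $\iota J^\eps$ are bounded because the actions are. Let $U=[\tau,T-\tau]\times\overline{B(0,L)}$. Apply \eqref{eq: scale} and Lemma \ref{lem: F} \eqref{norm} to the edges not contained in $\overline{B(0,L)}$, whose endpoints lie outside $B(0,L-1)$ for small $\eps$. This gives
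\[
|\iota J^\eps|(U^c)\le C\Big(\tau+\int_0^Tm_t^\eps\big(\R^n\setminus B(0,L-1)\big)\,dt\Big)^{1/2}.
\]
The upper limit of the right side as $\eps\to0$ is small if $\tau$ is small and $L$ is large. A bounded continuous field can be approximated uniformly on $U$ by Lipschitz fields with the same bound. Hence $\|\iota J^\eps-j\|_\BL\to0$ implies $\iota J^\eps\weakstar j$.

\emph{Step 3: Infinite action.} If $A(\rho,j)=\infty$, only the convergences need proof. Let $m^\eps_t=\pi_\#\rho_t$, so that $W_2(m_t^\eps,\rho_t)\le C\eps$ for all $t$. Write $j=g|j|$ with $|g|=1$, and put $h=\sqrt\eps$. The flow
\[
J^{s,x}=h^{-1}P_{\pi x,\,\pi(x+hg(s,x))}
\]
is supported in $B(x,Ch)$, with $|J^{s,x}|_1\le C$ and $\iota J^{s,x}(\R^n)=g(s,x)+O(h)$. Divide $(0,T)$ into intervals $I$ of length at most $\eps$, and set
\[
J^\eps_t=\frac1{|I|}\int_{I\times B(0,1/\eps)}J^{s,x}\,d|j|(s,x)\qquad\text{for }t\in I .
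\]
This flow is finitely supported. For a bounded continuous field $\xi$, the quantity $\int\xi\cdot d\iota J^\eps$ is the $|j|$-integral of a function of $(s,x)$ that is bounded by $C\|\xi\|_\infty$ and tends pointwise to $\xi(s,x)\cdot g(s,x)$. Dominated convergence gives $\iota J^\eps\weakstar j$.
\end{proof}

\begin{rem}
In Step 3, $m^\eps$ is only a Borel curve. Averaging it over time windows of length $\eps$ puts it in $W^{1,1}$. This preserves narrow convergence, and it preserves uniform convergence in $W_2$ whenever $t\mapsto\rho_t$ is $W_2$-continuous.
\end{rem}

\end{document}
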